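\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xv}{\check X}
\newcommand{\tS}{\tilde S}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Polarizations of arbitrary monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize combinatorially the polarizations of every monomial ideal. This extends the spanning tree theorem of Almousa, Fl{\o}ystad and Lohne for $(x_1,\ldots,x_m)^n$. For linearly presented ideals it is enough to inspect three generators at a time. For all $m$ and $n$ we put the polarizations of $(x_1,\ldots,x_m)^n$, up to renumbering of variables, in bijection with markings of triangles obeying three local rules. For $m\geq3$ and $n\geq2$ we show that the logarithm of their number is $\binom{m+n-2}{m-1}\log(2+m/n)$ up to absolute constant factors, with asymptotic equality when $m/n\to\infty$.
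\end{abstract}
\maketitle

\section{Introduction}

To polarize a monomial ideal is to replace it by a squarefree monomial ideal in more variables, from which it is recovered by a regular sequence of variable differences. There are usually many ways of doing this, and the basic problem is to find them all.

Let us start with an example. The ideal
\begin{equation}\label{eq:ex}
I=(x^3,\ y^3,\ z^2,\ xz,\ yz,\ x^2y^2)
\end{equation}
is obtained by erasing the indices in any of the ideals
\[
J=(x_1x_2x_3,\ y_1y_2y_3,\ z_1z_2,\ x_pz_s,\ y_qz_t,\ x_1x_2y_1y_2),
\]
where $p,q\leq3$ and $s,t\leq2$. But $J$ is a polarization of $I$ precisely when $s=t$ and $(p,q)\neq(3,3)$. Our main theorem gives the corresponding conditions for every monomial ideal.

\subsection{Earlier work}
Let $\mm=(x_1,\ldots,x_m)$. Almousa, Fl{\o}ystad and Lohne \cite[Section 4]{AFL} describe a polarization of $\mm^n$ by isotone maps $X_1,\ldots,X_m$, which record the copies of each variable occurring in each generator. They prove that such maps give a polarization if and only if the linear syzygy edges contain a spanning tree of every down-graph. Almousa and VandeBogert \cite{AV} extend this to restricted powers of $\mm$, and Hao, Luo and Saint Rain \cite{HLS} to strongly stable ideals generated in one degree. Squarefree powers of $\mm$ were studied by Lohne \cite{Loh}. All these ideals have linear resolutions.

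For Artinian ideals, Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} give a homological criterion on a cell complex attached to the Alexander dual, and use it to classify the polarizations in a range of examples.

\subsection{Polarizations of arbitrary monomial ideals}
Our main result, Theorem \ref{thm:main}, has no hypothesis on the ideal and no isotonicity hypothesis on the maps. It gives two criteria. The first is a spanning tree condition, for a notion of down-graph which makes sense for every monomial ideal. It comes from the classical principle that flatness amounts to the lifting of relations, and it yields a short proof of the theorem of \cite{AFL}. The second criterion only compares numbers of generators. It may be seen as isotonicity for several variables at once.

For linearly presented ideals, a class containing those of \cite{AFL,AV,HLS,Loh}, we deduce that the spanning trees can be replaced by a condition on triangles, Corollary \ref{cor:lin}. For $\mm^n$ this says that the three-variable criterion of \cite{AFL} holds in any number of variables.

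\subsection{Powers of the graded maximal ideal}
The theorem of \cite{AFL} takes isotone maps as its input. These maps are classified in \cite[Section 5]{AFL} when $m=3$, and the general case is left open there. An algorithmic test for whether a graph induces such a map is given in \cite{AV}. We classify the isotone maps for all $m$ by local rules. As a result, Theorem \ref{thm:mark} parametrizes the polarizations of $\mm^n$ by markings of triangles. In particular a polarization is determined, up to renumbering the copies of each variable, by its graph of linear syzygies.

Let $p(m,n)$ be the number of polarizations of $\mm^n$ up to such renumbering. The descriptions in \cite{AFL} give $p(3,n)=4^{\binom n2}$ and $p(m,2)=(m+1)^{m-2}$. In Theorem \ref{thm:count} we show that
\[
\log p(m,n)\ \asymp\ \binom{m+n-2}{m-1}\log\Big(2+\frac mn\Big)
\]
for all $m\geq3$ and $n\geq2$, with absolute implied constants. The quotient of the two sides tends to $1$ when $m/n\to\infty$.

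\subsection{Organization of the paper}
Section \ref{sec:lift} introduces lifts and down-graphs. Section \ref{sec:main} contains the main theorem. In Section \ref{sec:mark} we classify the polarizations of $\mm^n$, and in Section \ref{sec:count} we estimate their number.

\section{Lifts of monomial ideals}\label{sec:lift}

\subsection{Lifts and polarizations}
Let $\Bbbk$ be a field, $S=\Bbbk[x_1,\ldots,x_m]$ and $[m]=\{1,\ldots,m\}$. The elements of $[m]$ are called \emph{colors}. Let $\Xv_1,\ldots,\Xv_m$ be disjoint nonempty finite sets of variables, let $\tS=\Bbbk[\Xv_1,\ldots,\Xv_m]$, and let $\pi:\tS\to S$ send each variable in $\Xv_i$ to $x_i$. The kernel of $\pi$ is generated by a sequence $\theta$ of linearly independent variable differences.

Let $I\subset S$ be a proper nonzero monomial ideal, and let $G\subset\NN_0^m$ be the set of exponents of its minimal generators. A squarefree monomial ideal $J\subset\tS$ is a \emph{polarization} of $I$ if $\pi(J)=I$ and $\theta$ is a regular sequence on $\tS/J$. This is the notion of \cite{AFL}, except that we allow unused variables. The minimal generators of a polarization map bijectively to those of $I$. So every polarization comes from a lift in the following sense.

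\begin{definition}
A \emph{lift} of $I$ is a choice of subsets $X_i(a)\subseteq\Xv_i$ with $|X_i(a)|=a_i$, for all $a\in G$ and $i\in[m]$. For $F\subseteq[m]$ let $u_F(a)$ be the product of the variables in $\bigcup_{i\in F}X_i(a)$, and put $u(a)=u_{[m]}(a)$. The \emph{ideal of the lift} is $J=(u(a):a\in G)$.

Two elements $a,b\in G$ are \emph{nested} if for every $i$ one of the sets $X_i(a)$, $X_i(b)$ contains the other.
\end{definition}

\subsection{Down-graphs}
We order $\NN_0^m$ coordinatewise. Write $a\vee b$ for the coordinatewise maximum, $e_i$ for the unit vectors, and $\Delta_m(n)$ for the set of points with coordinate sum $n$.

\begin{definition}
For $c\in\NN_0^m$ let $G(c)=\{a\in G:a\leq c\}$. The \emph{classes at $c$} are the classes of the equivalence relation on $G(c)$ generated by the pairs $a,b$ with $a\vee b\neq c$. The \emph{down-graph} $D(c)$ is the complete graph on these classes. Given a lift, an edge of $D(c)$ is a \emph{syzygy edge} if some element of the one class is nested with some element of the other.
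\end{definition}

If $G(c)$ is nonempty, the number of classes exceeds by one the number of minimal first syzygies of $I$ of degree $c$. This is well known \cite{GPW}, and is also visible in Part A of the proof below. Only $c$ of the form $a\vee b$ can have more than one class. For $I=\mm^n$ such a $c$ lies in $\Delta_m(n+1)$, its classes are the single points $c-e_i$, and we recover the down-graphs and linear syzygy edges of \cite{AFL}.

\section{Polarizations and syzygy edges}\label{sec:main}

\subsection{Statement and examples}
For a lift of $I$, a set $F\subseteq[m]$ and $c\in\NN_0^m$, put
\[
J_{F,c}=(u_F(a):a\in G(c)),\qquad I_{F,c}=\pi(J_{F,c}).
\]

\begin{theorem}\label{thm:main}
Let $J$ be the ideal of a lift of a monomial ideal $I$. The following are equivalent.
\begin{itemize}
\item[a.] $J$ is a polarization of $I$.
\item[b.] For every $c$ with more than one class, the syzygy edges contain a spanning tree of $D(c)$.
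\item[c.] For all $F$ and $c$, the ideals $J_{F,c}$ and $I_{F,c}$ have the same number of minimal generators.
\end{itemize}
\end{theorem}

The proof is given at the end of the section.

\begin{example}
In the lifts of \eqref{eq:ex} considered in the introduction, a pure power is nested with every generator. So only the degrees of $xyz$ and $x^2y^2z$ need attention. In the first the classes are $\{xz\}$ and $\{yz\}$, which gives $s=t$. In the second they are $\{xz,yz\}$ and $\{x^2y^2\}$, which gives $p\leq2$ or $q\leq2$.
\end{example}

\begin{example}
The size of $F$ in condition c.\ cannot be bounded in general. For $r\geq2$, lift $(x_1\cdots x_r,x_1z,\ldots,x_rz)$ to $(x'_1\cdots x'_r,x_1z,\ldots,x_rz)$. Condition c.\ fails for $F=\{1,\ldots,r\}$ and for no other $F$.
\end{example}

The theorem tells how to produce all polarizations. Choose a spanning tree of each $D(c)$ with more than one vertex, and represent each of its edges by a pair of generators, one from each of the two classes. Call the resulting graph on $G$ a \emph{skeleton} of $I$. It does not depend on any lift. Condition b.\ may then be restated as follows.

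\begin{corollary}
The polarizations of $I$ are obtained by choosing a skeleton $T$ and then, independently for each color $i$, sets $X_i(a)$ of size $a_i$ which are comparable under inclusion along each edge of $T$. If $I$ is squarefree, the second step is a free choice of one variable of $\Xv_i$ for each connected component of the subgraph of $T$ induced on $\{a:a_i=1\}$.
\end{corollary}

When the syzygies are linear, no trees are needed.

\begin{corollary}\label{cor:lin}
Let $I$ be generated in degree $n$ and have linear first syzygies. A lift gives a polarization if and only if the following holds for every $c\in\Delta_m(n+1)$, where $V=\{i:c-e_i\in G\}$.
\begin{itemize}
\item[i.] If $i,j\in V$, then $X_i(c-e_i)\subseteq X_i(c-e_j)$, and $X_l(c-e_i)=X_l(c-e_j)$ for all $l\notin V$.
\item[ii.] If $i,j,k\in V$ are distinct, then at least two of the following hold:
\begin{gather*}
X_i(c-e_j)=X_i(c-e_k),\qquad X_j(c-e_i)=X_j(c-e_k),\\
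X_k(c-e_i)=X_k(c-e_j).
\end{gather*}
\end{itemize}
\end{corollary}

Condition ii.\ has the same form as the hexagon axiom of Galashin, Nenashev and Postnikov for triangulations of a product of two simplices \cite{GNP}, see also \cite{Yao}. In that setting the sets $X_1(b),\ldots,X_m(b)$ must in addition partition one common set.

\subsection{Betweenness}
The following is in essence the description of finite pretrees, see \cite{Bow}. We include a proof.

\begin{lemma}\label{lem:tree}
Let $V$ be a finite set, and for each $i\in V$ let $f_i$ be a function on $V\setminus\{i\}$. For distinct $i,j,k$ say that $i$ is \emph{between} $j$ and $k$ if $f_i(j)\neq f_i(k)$. Suppose that of any three elements at most one is between the other two. Join two elements by an edge if no element is between them.

Then this graph is connected. For distinct $i,j,k$, the element $i$ is between $j$ and $k$ if and only if it lies on every path from $j$ to $k$.
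\end{lemma}

\begin{proof}
Let $B(j,k)$ be the set of elements between $j$ and $k$, and suppose $i\in B(j,k)$. We claim that $B(j,i)\subseteq B(j,k)\setminus\{i\}$. Let $l\in B(j,i)$. The hypothesis for $\{i,j,k\}$ gives $l\neq k$. The hypothesis for $\{i,j,l\}$ gives $f_i(l)=f_i(j)\neq f_i(k)$. The hypothesis for $\{i,k,l\}$ then gives $f_l(k)=f_l(i)\neq f_l(j)$, proving the claim. By symmetry $B(i,k)\subseteq B(j,k)\setminus\{i\}$.

By induction on $|B(j,k)|$ there is therefore a path from $j$ to $k$ with all inner vertices in $B(j,k)$. On the other hand, $f_i$ is constant along any path avoiding $i$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Part A.} We show that a.\ and b.\ are equivalent. Let $\tilde Z\subseteq\tS^G$ and $Z\subseteq S^G$ be the modules of syzygies of the $u(a)$ and of the $x^a$. The first Koszul homology of $\theta$ on $\tS/J$ is
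\[
\Tor_1^{\tS}(\tS/J,S)=Z/\pi(\tilde Z).
\]
A sequence of linear forms is regular on a nonzero finitely generated graded module if and only if its first Koszul homology vanishes \cite[Corollary 1.6.19]{BH}. By Nakayama's lemma, a.\ is thus equivalent to $Z=\pi(\tilde Z)+\mm Z$.

The part of $S^G$ of degree $c$ has one basis vector $[a]$ for each $a\in G(c)$, and $Z_c$ consists of the vectors with coordinate sum zero. Hence $(\mm Z)_c$ is spanned by the $[a]-[b]$ with $a\vee b\neq c$. So $(Z/\mm Z)_c$ is the space of vectors with sum zero on the set of classes.

The module $\tilde Z$ is generated by the syzygies between pairs $u(a),u(b)$. The image of such a syzygy has degree
\[
\ell(a,b)=\big(|X_i(a)\cup X_i(b)|\big)_{i\in[m]}\ \geq\ a\vee b,
\]
with equality exactly when $a$ and $b$ are nested. Thus $\pi(\tilde Z)_c$ is spanned by the $[a]-[b]$ with $\ell(a,b)\leq c$. If $a$ and $b$ are in different classes, then $a\vee b=c$, and this inequality says that they are nested. So the image of $\pi(\tilde Z)_c$ in $(Z/\mm Z)_c$ is spanned by the differences along the syzygy edges. It is the whole space if and only if these edges connect all classes.

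\medskip
\noindent{\bf Part B.} We show that b.\ implies c. Fix $F$ and $c$ with $G(c)$ nonempty, and consider the ideal generated by the $x^a$ with $a\in G(c)$. Its down-graph at $c'$ is $D(c')$ if $c'\leq c$, and has at most one vertex otherwise. By Part A, the ideal $(u(a):a\in G(c))$ is a polarization of it.

Divide the quotient ring of this polarization by the differences in $\theta$ whose colors are not in $F$. The remaining differences still form a regular sequence, since regular sequences of linear forms may be permuted. Now invert the $x_i$ with $i\notin F$. The result is a Laurent polynomial ring over $\Bbbk[\Xv_i:i\in F]/J_{F,c}$. Hence either $J_{F,c}$ and $I_{F,c}$ are both unit ideals, or the first is a polarization of the second. This gives c.

\medskip
\noindent{\bf Part C.} We show that c.\ implies b. Write $a_F$ for the restriction of $a$ to $F$. If $a_F$ is minimal among the restrictions of elements of $G(c)$, then $u_F(a)$ is a minimal generator of $J_{F,c}$. By c., each minimal restriction gives just one such generator, and there are no other minimal generators. We use two consequences.
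\begin{itemize}
\item[(C1)] If the $i$'th coordinate is constant on $G(c)$, then so is $X_i$.
\item[(C2)] If some element of $G(c)$ has restriction different from $c_F$, then for every $b\in G(c)$ there is $a\in G(c)$ with $a_F\neq c_F$ such that $u_F(a)$ divides $u_F(b)$.
\end{itemize}

Let $G_1,\ldots,G_r$ be the classes at $c$, where $r\geq2$. Then $c\notin G$. The sets
\[
V_s=\bigcup_{a\in G_s}\supp(c-a)
\]
are nonempty and pairwise disjoint. For $j\in V_s$ we have $G(c-e_j)\subseteq G_s$, and any two elements of $G_s$ are linked by a chain of overlapping sets of this form. So (C1), applied at the points $c-e_j$, shows that $X_i$ is constant on $G_s$ when $i\notin V_s$. If $i$ is in no $V_s$, then $X_i$ is constant on $G(c)$, again by (C1).

For $t\neq s$ we may now define $f_s(t)=u_{V_s}(b)$, where $b$ is any element of $G_t$. By (C2) with $F=V_s$,
\begin{equation}\label{eq:div}
u_{V_s}(a)\ \text{ divides }\ f_s(t)\quad\text{for some }a\in G_s.
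\end{equation}
Let $s,t,v$ be distinct, and apply (C2) with $F=V_s\cup V_t$ and $b\in G_v$. The resulting $a$ lies in $G_s$ or in $G_t$. In the first case $f_t(s)$ divides $f_t(v)$, so they are equal, having the same degree. In the second case $f_s(t)=f_s(v)$. Thus the $f_s$ satisfy the hypothesis of Lemma \ref{lem:tree}.

Let $\{s,t\}$ be an edge of the connected graph of that lemma. Choose $a\in G_s$ as in \eqref{eq:div}, and $b\in G_t$ in the same way with $s$ and $t$ exchanged. Then $X_i(a)\subseteq X_i(b)$ for $i\in V_s$, and the opposite inclusion holds for $i\in V_t$. For all other $i$ the two sets are equal, since $f_v(s)=f_v(t)$ for $v\neq s,t$. So $\{s,t\}$ is a syzygy edge, and b.\ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
Only $c\in\Delta_m(n+1)$ can have more than one class. The classes are then the single points $c-e_i$ with $i\in V$, and the sets $V_s$ are the singletons $\{i\}$. Part C derives i.\ and ii.\ from condition c., and its last paragraph derives b.\ from i.\ and ii.
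\end{proof}

\section{Powers of the maximal ideal: Classification by markings}\label{sec:mark}

From now on $I=\mm^n$ with $m\geq3$ and $n\geq2$. Condition i.\ of Corollary \ref{cor:lin} says that each $X_i$ is \emph{isotone}:
\[
X_i(b)\subseteq X_i(b+e_i-e_j)\qquad\text{for }b\in\Delta_m(n)\text{ and }j\in\supp(b).
\]
Isotone maps are always understood to satisfy $|X_i(b)|=b_i$. Since $X_i(b)\subseteq X_i(ne_i)$, we take $\Xv_i=\{x_{i1},\ldots,x_{in}\}$. The group $(S_n)^m$ acts on the polarizations by renumbering the variables of each color.

\subsection{Statement and examples}
A point $d\in\Delta_m(n-2)$ and three distinct colors $i,j,k$ determine a \emph{down-triangle}, with vertices $d+e_i+e_j$, $d+e_i+e_k$ and $d+e_j+e_k$. A \emph{marking} assigns a number $\ep_i(d;jk)=\ep_i(d;kj)\in\{0,1\}$ to each down-triangle and each of its three colors $i$. The marking of a lift is given by
\begin{equation}\label{eq:mark}
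\ep_i(d;jk)=1\iff X_i(d+e_i+e_j)\neq X_i(d+e_i+e_k).
\end{equation}

\begin{definition}
A marking is \emph{admissible} if the following rules hold whenever the colors appearing are distinct.
\begin{itemize}
\item[(T)] $\ep_i(d;jk)+\ep_j(d;ik)+\ep_k(d;ij)\leq1$.
\item[(P)] If $d_i=0$, then $\ep_i(d;jk)+\ep_i(d;kl)+\ep_i(d;jl)$ is even.
\item[(H)] For $f\in\Delta_m(n-3)$, with $s=(1\,2)$ and $t=(2\,3)$ in $S_3$,
\[
s^{\ep_i(f+e_i;jk)}\,t^{\ep_i(f+e_k;jl)}\,s^{\ep_i(f+e_i;kl)}\,
t^{\ep_i(f+e_l;jk)}\,s^{\ep_i(f+e_i;jl)}\,t^{\ep_i(f+e_j;kl)}=1.
\]
\end{itemize}
\end{definition}

Each rule involves at most four colors. If the six exponents in (H) are placed around a hexagon, the rule allows eleven patterns: no ones, two ones at distance two, ones everywhere except in two opposite places, and six ones.

\begin{theorem}\label{thm:mark}
Formula \eqref{eq:mark} gives a bijection between the $(S_n)^m$-orbits of polarizations of $\mm^n$ and the admissible markings. Two polarizations lie in the same orbit if and only if they have the same linear syzygy edges.
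\end{theorem}

\begin{example}
For $m=3$ only (T) applies, and each of the $\binom n2$ down-triangles has four possible states. For $m=4$ and $n=2$ there are four down-triangles, and by (P) each color is marked in none or two of them. There are $1$, $12$ and $12$ admissible markings using zero, one and two colors. They correspond to the labellings of the three trees with four edges in \cite[Section 6]{AFL}.
\end{example}

\subsection{Classification of isotone maps}

\begin{proposition}\label{pro:iso}
Fix a color $i$. The assignment $X_i\mapsto\ep_i$ is a bijection between the $S_n$-orbits of isotone maps and the functions $\ep_i$ satisfying {\rm(P)} and {\rm(H)}.
\end{proposition}

\begin{proof}
A word $w$ of length $n$ in the letters $[m]\setminus\{i\}$ determines a chain in $\Delta_m(n)$ by $b^0=ne_i$ and $b^p=b^{p-1}-e_i+e_{w_p}$. Given a function $\ep_i$, we define two kinds of moves on words, with weights in $S_n$.
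\begin{itemize}
\item The \emph{swap at $p$} exchanges $w_p=j$ and $w_{p+1}=k$. Its weight is the transposition $(p\ \,p+1)$ if $j\neq k$ and $\ep_i(b^{p-1}-2e_i;jk)=1$. Otherwise its weight is $1$.
\item An \emph{end move} changes the last letter. Its weight is $1$.
\end{itemize}
Any two words are connected by moves.

An isotone map gives bijections $\sigma_w:[n]\to\Xv_i$, where $\sigma_w(p)$ is the element of $X_i(b^{p-1})\setminus X_i(b^p)$. For its function $\ep_i$ we have
\begin{equation}\label{eq:move}
\sigma_{w'}=\sigma_w\circ g\qquad\text{for each move $w\to w'$ of weight $g$.}
\end{equation}
Hence $\ep_i$ determines $X_i$ up to renumbering, and the weights along a closed sequence of moves have product $1$. For the sequence
\[
jkl\to kjl\to klj\to lkj\to ljk\to jlk\to jkl
\]
at three consecutive places this is (H). For the sequence
\[
jk\to kj\to kl\to lk\to lj\to jl\to jk
\]
at the last two places it is (P).

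Conversely, let $\ep_i$ satisfy (P) and (H). We construct bijections $\sigma_w$ satisfying \eqref{eq:move}. Let $\tau_p$ act on pairs of a word and a bijection $[n]\to\Xv_i$ by $(w,\sigma)\mapsto(w',\sigma\circ g)$, where $w\to w'$ is the swap at $p$ and $g$ its weight. The $\tau_p$ are involutions, and $\tau_p$ commutes with $\tau_q$ when $|p-q|\geq2$. Also $(\tau_p\tau_{p+1})^3=1$. This is (H) if the three letters involved are distinct. Otherwise the six moves cancel, as they consist of swaps of equal letters and of moves which are then retraced. So the $\tau_p$ define an action of $S_n$ on pairs.

The stabilizer of a weakly increasing word is generated by swaps of equal letters, and these have weight $1$. Hence an orbit contains exactly one pair $(w,\sigma)$ for each word $w$ of a given content $z\in\Delta_{m-1}(n)$. Let $E_z$ be the set of orbits of content $z$.

For neighboring contents $z=y+e_j$ and $z'=y+e_k$, the end move $(vj,\sigma)\mapsto(vk,\sigma)$ gives a bijection $E_z\to E_{z'}$. It does not depend on the word $v$ of content $y$, because end moves commute with $\tau_1,\ldots,\tau_{n-2}$. The composite of these bijections around a triangle $y+e_j$, $y+e_k$, $y+e_l$ is clearly the identity. Around a down-triangle it is the identity by (P). These two kinds of triangles are the two-dimensional cells when the convex hull of $\Delta_{m-1}(n)$ is cut into hypersimplices by the hyperplanes where a coordinate is an integer, see \cite{BW}. This convex hull is simply connected. So we can choose one element of each $E_z$ compatibly with all the bijections, and this gives the $\sigma_w$.

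Define $X_i(b^p)=\sigma_w(\{p+1,\ldots,n\})$. For $p=n$ this is empty. For $p<n$, two words whose chains have the same point $b^p$ are connected by end moves and swaps at places other than $p$. So $X_i$ is well defined. It is isotone, and by \eqref{eq:move} its marking is $\ep_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mark}]
Rule (T) is condition ii.\ of Corollary \ref{cor:lin}, so the first statement follows from Proposition \ref{pro:iso}. Renumbering does not change the linear syzygy edges. Conversely, let $c=d+e_i+e_j+e_k$ and apply Lemma \ref{lem:tree} to the functions $f_h(l)=X_h(c-e_l)$ on $\supp(c)$. It shows that $\ep_i(d;jk)=1$ exactly when $c-e_i$ lies on every path of linear syzygy edges in $D(c)$ from $c-e_j$ to $c-e_k$. So these edges determine the marking.
\end{proof}

\section{The number of polarizations}\label{sec:count}

\subsection{Statement and notation}
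Recall that $p(m,n)$ is the number of $(S_n)^m$-orbits of polarizations of $\mm^n$. Put
\[
N=|\Delta_m(n-1)|=\binom{m+n-2}{m-1},\qquad M=|\Delta_m(n)|,\qquad
\lambda=\frac MN=\frac{m+n-1}{n}.
\]

\begin{theorem}\label{thm:count}
For all $m\geq3$ and $n\geq2$,
\[
2^{N/6}\leq p(m,n)\leq(700\lambda)^N.
\]
If $\lambda\geq e$, then also $\log p(m,n)\geq N(\log\lambda-\log\log\lambda-2)$.
\end{theorem}

This gives the asymptotic statements of the introduction. For large $\lambda$ the two bounds on $p(m,n)^{1/N}$ still differ by a factor of order $\log\lambda$, and we do not close this gap.

Put $i^*=1$ for $i\geq2$, and $1^*=2$. A polarization is \emph{normalized} if
\[
X_i(te_i+(n-t)e_{i^*})=\{x_{i1},\ldots,x_{it}\}\qquad\text{for all $i$ and $t$.}
\]
Each orbit contains exactly one normalized polarization. For $a\in\Delta_m(n-1)$ let
\[
L_i(a)=X_i(a+e_i),\qquad L(a)=(L_1(a),\ldots,L_m(a)).
\]
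The tuples $L(a)$ determine the lift, and $|L_i(a)|=a_i+1$. By Corollary \ref{cor:lin}, a lift gives a polarization if and only if for all $d\in\Delta_m(n-2)$, all $j$ and all $h\neq l$,
\begin{gather}
L_l(d+e_j)\subseteq L_l(d+e_l),\label{eq:L1}\\
L_h(d+e_j)=L_h(d+e_l)\quad\text{or}\quad L_l(d+e_j)=L_l(d+e_h).\label{eq:L2}
\end{gather}
Note that \eqref{eq:L2} is trivial for $j\in\{h,l\}$.

\subsection{The lower bounds}
We modify the standard polarization, given by $X_i(b)=\{x_{i1},\ldots,x_{ib_i}\}$, in two ways. The second adapts the induced matchings used by Balogh, M\'esz\'aros and Wagner \cite{BMW} to count set systems of given VC-dimension.

\begin{proof}[Proof of Theorem \ref{thm:count}, lower bounds]
Choose any set of points $b\in\Delta_m(n)$ with $b_1$ odd and $\supp(b)\not\subseteq\{1,2\}$. At these points replace $x_{1,b_1}$ by $x_{1,b_1+1}$. The maps remain isotone and normalized, and (T) holds since only color $1$ has marks. There are $N-n$ points with $b_1\geq1$ and $\supp(b)\not\subseteq\{1,2\}$. The number of them with $b_1=t$ does not increase with $t$, so at least half have $b_1$ odd. Since $N\geq\binom{n+1}2\geq3n/2$, we get $p(m,n)\geq2^{N/6}$.

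Now let $\lambda\geq e$ and $r=\lfloor\lambda/\log\lambda\rfloor$. Then $r\leq\lambda\leq m-1$, so there is a set $A$ of $r$ colors with $1\notin A$. For each $a\in\Delta_m(n-1)$, other than $(n-1)e_1$, whose support avoids $A$, either do nothing, or choose one $i\in A$ and change $L_i(a)$ from $\{x_{i1}\}$ to $\{x_{i2}\}$. The maps remain isotone and normalized. If \eqref{eq:L2} failed, then $h,l\in A$. So nothing was changed at $d+e_h$ and $d+e_l$, and two colors were changed at $d+e_j$, which is impossible.

The number of $a$ with a given color in the support is $N(n-1)/(m+n-2)\leq N/\lambda$. So we made at least $N-N/\log\lambda-1$ choices, each with $r+1\geq\lambda/\log\lambda$ options. Since $1\leq\log\lambda\leq N$, the bound follows.
\end{proof}

\subsection{Initial data and breaks}
For the upper bound we encode a polarization by $3N$ bits and $N-1$ positive integers whose mean is typically of order at most $\lambda$. Write $\tp(a)$ for the largest color in $\supp(a)$. The \emph{initial data} of a normalized polarization consist of the map $X_1$ and the sets $L_{\tp(a)}(a)$ for $a\in\Delta_m(n-1)$.

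\begin{lemma}\label{lem:init}
There are at most $8^N$ possible initial data.
\end{lemma}

\begin{proof}
Consider the following subsets of $\Delta_m(n)$:
\[
B_1=\{b:b_1\geq1\},\qquad B_i=\{b:\tp(b)=i,\ b_1+b_i\geq2\}\quad(i\geq2).
\]
The restrictions of the $X_i$ to the $B_i$ determine the initial data. Go through $B_i$ by decreasing $b_i+b_{i^*}$, and for equal sums by increasing $b_i$. If $\supp(b)\subseteq\{i,i^*\}$, then $X_i(b)$ is fixed by the normalization. Otherwise choose $j\in\supp(b)\setminus\{i,i^*\}$. Then
\[
X_i(b-e_i+e_{i^*})\subset X_i(b)\subset X_i(b+e_i-e_j).
\]
Each outer set is empty or has already been found, and their sizes differ by two. So there are at most two options for $X_i(b)$.

We have $|B_1|=N$. The other $B_i$ are pairwise disjoint, and their points satisfy $b_1\geq1$ or $b_{\tp(b)}\geq2$. Each of these two conditions holds for $N$ points. So $\sum_i|B_i|\leq3N$.
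\end{proof}

\begin{definition}
Given a polarization, let $a\in\Delta_m(n-1)$ and $i=\tp(a)$. A color $l<i$ is \emph{clean} for $a$ if, for each $h\leq l$, the set $L_h(a+e_l-e_j)$ is the same for all $j\in\supp(a)$ with $j>l$. A clean color $l$ is a \emph{break} of $a$ if $L_h(a)\neq L_h(a+e_l-e_i)$ for some $h<l$. Let $y(a)$ be the number of breaks of $a$.
\end{definition}

\begin{lemma}\label{lem:break}
At least half of the normalized polarizations satisfy $\sum_ay(a)\leq8M$.
\end{lemma}

\begin{proof}
By Markov's inequality it suffices to show that the mean of $\sum_ay(a)$ is at most $4M$. Breaks are unchanged by renumbering, and permutations of the colors permute the orbits. So fix a polarization and a point $b\in\Delta_m(n)$, and order the colors uniformly at random. It suffices to show that the expected number of $l\in\supp(b)$ such that $l$ is a break of $b-e_l$ is at most $4$.

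Condition on $i=\tp(b)$ and on the set $W$ of colors preceding $i$. The order on $W$ is still uniform. For distinct $j,h\in W$, draw an arrow $j\to h$ if $j\in\supp(b)$ and $L_h(b-e_j)\neq L_h(b-e_i)$. These arrows do not depend on the order on $W$. Call a subset of $W$ \emph{closed} if no arrow leaves it. If $l$ is a break of $b-e_l$, then $\{j\in W:j>l\}$ is closed and $\{j\in W:j\geq l\}$ is not.

Generate the order by letting the elements of $W$ arrive at independent uniform times in $[0,1]$, earlier arrivals being larger. We must bound the number of times the set of arrived elements ceases to be closed. Suppose this happens before time $1/2$, and pick an arrow leaving the set. Given the past, its head arrives after time $1/2$ with probability at least $1/2$. In that case closedness is not regained before time $1/2$. So the expected number of losses before time $1/2$ is at most $2$.

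Reversing both time and the arrows, and passing to complements, we find that the expected number of times closedness is regained after time $1/2$ is also at most $2$. Since $W$ is closed, every loss is followed by a recovery. So the expected number of losses is at most $4$.
\end{proof}

\subsection{The upper bound}
Order $\Delta_m(n-2)$ by letting $d'$ come before $d$ if the last nonzero coordinate of $d-d'$ is positive. For $d\in\Delta_m(n-2)$ put
\[
\mu=\mu(d)=\max(\supp(d)\cup\{2\}),\qquad z(d)=m-\mu+1.
\]
The $z(d)$ points $d+e_i$ with $i\geq\mu$ are called \emph{new at $d$}. Each $a\in\Delta_m(n-1)$ other than $(n-1)e_1$ is new at exactly one point, namely $a-e_{\tp(a)}$, which is the first of the points $a-e_j$. The tuple $L((n-1)e_1)$ is fixed by the normalization. The \emph{history} at $d$ consists of this tuple, the initial data, and the tuples $L(a')$ for all $a'$ which are new before $d$.

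Fix $d$, a history at $d$, and a new point $a=d+e_i$, so that $\tp(a)=i$. We note two facts.
\begin{itemize}
\item[(K1)] If $l<\mu$, $j\in\supp(a)$ and $j>l$, then the history contains $L(a+e_l-e_j)$. In particular it contains $L(d+e_l)$, and it determines whether $l$ is clean for $a$.
\item[(K2)] The history contains $L_i(a)$, and leaves at most two options for each other $L_l(a)$.
\end{itemize}
For (K1), if $j\in\supp(d)$ the point is $(d+e_l-e_j)+e_i$, and $d+e_l-e_j$ comes before $d$. Otherwise $j=i$ and the point is $d+e_l$, which is either $(n-1)e_1$ or $(d+e_l-e_\mu)+e_\mu$ with $\mu\in\supp(d)$.

For (K2), both $L_i(a)$ and $L_1(a)$ are initial data. For other $l$ we have
\[
X_l(a+e_1)\subset L_l(a)\subset L_l(d+e_l).
\]
The left set is empty or equals $L_l(a+e_1-e_l)$, which is known by (K1). The right set is known by (K1) if $l<\mu$, and is part of the initial data if $l\geq\mu$.

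For a polarization let $H_d$ be the graph on $[m]$ in which $j$ and $k$ are adjacent if $L(d+e_j)$ and $L(d+e_k)$ agree in all colors other than $j$ and $k$. It is connected, by \eqref{eq:L2} and Lemma \ref{lem:tree} with $f_l(j)=L_l(d+e_j)$.

Let $\mathcal C$ be the set of tuples $\xi=(L_l(a))_{l\neq i}$ coming from normalized polarizations which have the given history, and in which $i$ is adjacent in $H_d$ to some $k<\mu$. For $\xi\in\mathcal C$ let $y'(\xi)$ be the number of clean colors $l<\mu$ such that $\xi_h\neq L_h(d+e_l)$ for some $h<l$. By (K1) this depends only on $\xi$ and the history. Moreover $y'(\xi)\leq y(a)$ for every polarization with this history which gives $\xi$.

\begin{lemma}\label{lem:list}
For each $y\geq0$, at most $2(y+z(d))$ tuples $\xi\in\mathcal C$ have $y'(\xi)\leq y$.
\end{lemma}

\begin{proof}
Fix one polarization $L^0$ with the given history. We claim that for $\xi\in\mathcal C$ and colors $h<l$ different from $i$,
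\begin{equation}\label{eq:clause}
\xi_h=L^0_h(d+e_l)\quad\text{or}\quad\xi_l=L^0_l(d+e_h).
\end{equation}
If $l<\mu$, this follows from (K1) and from \eqref{eq:L2}, with $j=i$, for a polarization giving $\xi$. Let $l\geq\mu$. There is $k<\mu$ such that $\xi$ agrees with $L^0(d+e_k)$ in all colors other than $i$ and $k$. If $h=k$, the second alternative holds. Otherwise \eqref{eq:clause} is \eqref{eq:L2} for $L^0$ with $j=k$.

Suppose $\xi,\xi'\in\mathcal C$ first differ in color $l$. For each $h<l$ with $h\neq i$, one of them violates the second alternative of \eqref{eq:clause}. Therefore
\begin{equation}\label{eq:prefix}
\xi_h=\xi'_h=L^0_h(d+e_l)\qquad\text{for all }h<l,\ h\neq i.
\end{equation}
If moreover $l<\mu$, then $l$ is clean. To see this, let $j\in\supp(a)$ with $j>l$. The same argument, using (K1) and \eqref{eq:L2} at the point $a-e_j$ for the two polarizations, gives $L_h(a+e_l-e_j)=\xi_h$ for $h<l$. By \eqref{eq:L1} and a comparison of sizes, $L_l(a+e_l-e_j)=\xi_l\cup\xi'_l$. None of these sets depends on $j$.

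Let $g\geq1$ tuples have $y'(\xi)\leq y$, and consider the rooted tree of their initial segments. By (K2) every node has at most two children, so there are $g-1$ branching nodes. By \eqref{eq:prefix} at most one node branches in each color. Descending always into a subtree with fewest leaves, we reach a tuple $\xi$ which passes through at most $\lfloor\log_2g\rfloor\leq g/2$ branching nodes.

If one of the remaining nodes branches in a color $l<\mu$, then $l$ is clean and $\xi$ does not begin with the segment \eqref{eq:prefix}. So $l$ is counted by $y'(\xi)$. At most $z(d)-1$ nodes branch in colors $l\geq\mu$. Hence $g-1\leq g/2+y+z(d)-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}, upper bound]
For each $d$, each history at $d$ and each new point $a=d+e_i$, fix a list as follows. Its first $2z(d)$ entries are the pairs of a color $k\geq\mu$ and a bit. The bit selects one of the options for $L_k(a)$ in (K2). After these come the elements of $\mathcal C$, in order of increasing $y'$.

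Given a normalized polarization, choose a spanning tree of each $H_d$, rooted at $1$. Let $a=d+e_i$ be new at $d$, and let $k$ be the parent of $i$. If $k\geq\mu$, let $\rho(a)$ be the position in the list of the pair describing $k$ and $L_k(a)$. If $k<\mu$, let $\rho(a)$ be the position of $(L_l(a))_{l\neq i}$. By Lemma \ref{lem:list},
\[
1\leq\rho(a)\leq2y(a)+4z(d).
\]

The history at $d$ and the numbers $\rho(d+e_i)$ determine all the new tuples $L(d+e_i)$. Indeed, color $i$ is known by (K2). When $k<\mu$ the other colors are read from the list. When $k\geq\mu$, color $k$ is given by the bit and the remaining colors are copied from $L(d+e_k)$, working outwards from the root. By induction on $d$, the polarization is determined by its initial data and the $N-1$ integers $\rho(a)$.

The points $d+e_i+e_j$ with $\mu(d)\leq i\leq j$ are distinct for distinct triples $(d,i,j)$. Hence
\[
\sum_dz(d)^2\leq2\sum_d\binom{z(d)+1}2\leq2M.
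\]
For the polarizations in Lemma \ref{lem:break} we thus have $\sum_a\rho(a)\leq16M+8M=24M$. The number of sequences of $N-1$ positive integers with sum at most $24M$ is
\[
\binom{24M}{N-1}\leq\binom{24M}{N}\leq(24e\lambda)^N.
\]
With Lemma \ref{lem:init} and $N\geq3$ we conclude that
\[
p(m,n)\leq2\cdot8^N(24e\lambda)^N\leq(700\lambda)^N.\qedhere
\]
\end{proof}

\end{document}
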